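\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.5cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dg}{\mathbf{d}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\zero}[1]{\mathbf{0}_{#1}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{All critical central sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical central hyperplane sections of the cube $Q_n$ in every
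dimension. Up to symmetries, there are exactly $n-3$ non-diagonal ones for
$n\geq4$: for each $4\leq k\leq n$ there is one whose normal vector has $k$
non-zero coordinates, and this vector has the form
$(a,a,1,\ldots,1,0,\ldots,0)$. None of them is locally extremal. This proves the
conjecture of Ambrus and G\'argy\'an that locally extremal central sections of
the cube are diagonal. The main tool is a criterion ensuring that the volume
grows when two coordinates of the normal vector are brought closer to each other.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider the cube $Q_n=\big[-\frac12,\frac12\big]^n$, where $n\geq2$, and its
\emph{central section function}
\[
\sigma(\vv)=\mathrm{Vol}_{n-1}\big(Q_n\cap\vv^\perp\big),
\qquad \vv\in\R^n\setminus\{\zero n\}.
\]
Its value does not change if we rescale $\vv$, permute its coordinates, change
their signs, or append zeros. We write $\one k$ and $\zero k$ for the all-one and
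the zero vector of $\R^k$. The signed permutations of
\[
\dg_{n,k}=\frac1{\sqrt k}\,(\one k,\zero{n-k}),\qquad 1\leq k\leq n,
\]
are the \emph{$k$-diagonal directions}, or \emph{diagonal directions} for short.

The global extrema of $\sigma$ are classical. The minimum is attained at
$\dg_{n,1}$, by results of Hadwiger~\cite{Hadwiger} and Hensley~\cite{Hensley},
and the maximum at $\dg_{n,2}$, by a theorem of Ball~\cite{Ball}. Elementary
proofs of the latter were found recently by Tang and Tkocz~\cite{TT1,TT2}.

We are concerned with the local problem. The function $\sigma$ is continuously
differentiable on $S^{n-1}$ except at the $2$-diagonal directions. A unit vector
is a \emph{critical direction} if the derivative of $\sigma|_{S^{n-1}}$ vanishes
there, or if it is $2$-diagonal. Thus all local extrema are critical. Conditions
for criticality were obtained by Ivanov and Tsiutsiurupa~\cite{IT} and by
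Ambrus~\cite{Ambrus}. The latter paper also solves these conditions for
$n\leq4$, where the only non-diagonal solution, up to symmetries and scaling, is
$(2,2,1,1)$.

Ambrus and G\'argy\'an~\cite[Theorem~1.2]{AG} proved that for every $n\geq4$ there
is a non-diagonal critical direction of the form $(a,a,b,\ldots,b)$ with $a>b>0$.
They showed that the direction they constructed is not locally extremal, and
conjectured that all locally extremal directions are
diagonal~\cite[Conjecture~1.3]{AG}; see also the recent account in~\cite{BDLM}.
On numerical grounds they also predicted in~\cite[Section~5]{AG} that their
example is the only one of its form, and that there are no analogous examples in
which the larger value occurs $k$ times with $3\leq k\leq n-2$.

We confirm all three statements by finding every critical direction. Throughout,
$X_1,X_2,\ldots$ are independent random variables, uniform on $[-1,1]$, and
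$S_m=X_1+\dots+X_m$.

\begin{theorem}\label{thm:main}
For each $m\geq2$, the equation
\begin{equation}\label{eq:am}
\E\big(\,|S_m|\ \big|\ |S_m|<2a\,\big)=\frac{ma}{a^2+m}
\end{equation}
has exactly one solution $a=a_m$ in $(1,\infty)$, and $a_m\geq\sqrt{2m}$. A unit
vector in $\R^n$ is a critical direction if and only if it is diagonal or, up to
permutations and sign changes of the coordinates, parallel to
\[
(a_m,a_m,\one m,\zero{n-m-2})\qquad\text{for some } 2\leq m\leq n-2.
\]
\end{theorem}

In particular, the set of critical directions is finite. Besides the $3^n-1$
diagonal ones, it has
$\sum_{k=4}^n2^k\binom nk\binom k2=2n(n-1)(3^{n-2}-2n+3)$ elements. Our second
result describes the behavior of $\sigma$ near them.

\begin{theorem}\label{thm:local}
Every locally extremal central section of $Q_n$ is diagonal. More precisely:
\begin{enumerate}
\item[(i)] the local minima of $\sigma$ on $S^{n-1}$ are the $1$-diagonal
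directions;
\item[(ii)] the local maxima are the $2$-diagonal directions and, if $n\geq4$, the
$n$-diagonal directions;
\item[(iii)] at a non-diagonal critical direction without zero coordinates, the
Hessian of $\sigma|_{S^{n-1}}$ has one positive and $n-2$ negative eigenvalues.
\end{enumerate}
\end{theorem}

The behavior at the diagonal directions was known. Pournin~\cite{Pournin} proved
that $\dg_{n,n}$ is a strict local maximum for $n\geq4$, with another proof given
in~\cite{AG}. Ambrus and G\'argy\'an~\cite{AG2} proved that $\dg_{n,k}$ is not
locally extremal for $3\leq k\leq n-1$. The new content of
Theorem~\ref{thm:local} concerns all the other directions, although our method
recovers these two facts as well.

Both theorems rest on the following monotonicity result. It gives two situations
in which $\sigma$ increases when coordinates $a$ and $b$ are moved towards each
other, with $a^2+b^2$ kept fixed.

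\begin{theorem}\label{thm:balance}
Let $a>b>0$ and $\cc=(c_1,\ldots,c_m)$, where $m\geq2$ and
$c_1\geq\dots\geq c_m>0$. Put $c_3=0$ if $m=2$. Assume that
\begin{enumerate}
\item[(A)] $a+b\geq2c_1$, or
\item[(B)] $c_1\leq c_2+c_3$ and $a+b>c_1-c_2+c_3$.
\end{enumerate}
Then $(a\,\partial_b-b\,\partial_a)\,\sigma(a,b,\cc)>0$.
\end{theorem}

Condition (A) forces the two largest coordinates of a critical direction to be
equal. Once this is known, (B) forces the remaining non-zero coordinates to be
equal, and a problem in one variable is left.

Balancing two squared coefficients is the method by which Lata{\l}a and
Oleszkiewicz~\cite{LO} compared moments of sums of uniform random variables. We
also use their result on the first moment, as do Tang and Tkocz~\cite{TT2}.
Unlike that moment, $\sigma$ is not monotone under all such moves, so some
hypothesis is needed in Theorem~\ref{thm:balance}. For more background on
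sections of the cube we refer to the survey~\cite{NT}.

\section{Preliminaries}\label{sec:prelim}

For a non-zero vector $\vv$, let $f_\vv$ be the density of $\sum_iv_iX_i$. It is
even, compactly supported, piecewise polynomial, and non-increasing on
$[0,\infty)$. By P\'olya's formula (see~\cite{Polya} and~\cite[Section~2]{AG}),
\begin{equation}\label{eq:polya}
\sigma(\vv)=2|\vv|\,P(\vv),\qquad\text{where}\quad
P(\vv):=f_\vv(0)=\frac1\pi\int_0^\infty\prod_{i=1}^n\sinc(v_it)\dd t
\end{equation}
and $\sinc x=\frac{\sin x}x$.

Near a vector with at least three non-zero coordinates, the first partial
derivatives of the integrand are uniformly $O(t^{-2})$ as $t\to\infty$. Hence $P$
is $C^1$ there, and we may differentiate under the integral sign. For the same
reason, $P$ is $C^2$ near vectors without zero coordinates if $n\geq4$. Moreover,
\begin{equation}\label{eq:dominant}
\sigma(\vv)=\frac{|\vv|}{|v_1|}\qquad\text{if } |v_1|>|v_2|+\dots+|v_n|,
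\end{equation}
since then $P(\vv)=1/(2|v_1|)$. This accounts for the differentiability claimed in
the introduction.

We call a non-zero vector critical if its direction is critical. As $\sigma$ is
homogeneous of degree $0$, at points of differentiability this means that
$\nabla\sigma=0$. Since $\sigma$ is even in each coordinate, appending or deleting
zeros does not affect criticality.

Next we separate two coordinates from the others. For $a\geq b>0$ set
\[
u=a+b,\qquad w=a-b,\qquad\text{so that}\quad u^2-w^2=4ab.
\]
Given a bounded even function $f$ which is continuous at $0$, let
$h(x)=\frac1x\int_0^xf$ for $x>0$ and $h(0)=f(0)$, and define
\begin{equation}\label{eq:T}
T(f;a,b)=\frac{h(u)+h(w)}2-\frac2{u^2-w^2}\int_w^uxh(x)\dd x .
\end{equation}
This is the error of the trapezoidal rule for the mean value of
$y\mapsto h(\sqrt y)$ on $[w^2,u^2]$. It is linear in $f$ and continuous in
$(a,b)$.

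\begin{lemma}\label{lem:rotation}
Let $\vv=(a,b,\cc)$, where $a\geq b>0$ and $\cc$ is a non-zero vector. Then
\begin{equation}\label{eq:rotation}
(a\,\partial_b-b\,\partial_a)\,\sigma(\vv)
=2|\vv|\,(a\,\partial_b-b\,\partial_a)P(\vv)
=2|\vv|\,\frac{a^2-b^2}{ab}\,T(f_\cc;a,b).
\end{equation}
\end{lemma}

\begin{proof}
The first equality holds because $a\,\partial_b-b\,\partial_a$ annihilates $|\vv|$.
With $f=f_\cc$ we have
\[
P(\vv)=\frac1{4ab}\int_{-a}^a\int_{-b}^bf(x+y)\dd y\dd x
=\frac1{2ab}\int_w^uxh(x)\dd x ,
\]
which is the term subtracted in \eqref{eq:T}. Therefore
\[
\partial_aP=\frac{uh(u)-wh(w)}{2ab}-\frac Pa,\qquad
\partial_bP=\frac{uh(u)+wh(w)}{2ab}-\frac Pb,
\]
and so $a\,\partial_bP-b\,\partial_aP=\frac{uw}{ab}\big(\frac{h(u)+h(w)}2-P\big)$.
\end{proof}

\section{Properties of the radial density}\label{sec:density}

In this section $\cc=(c_1,\ldots,c_m)$ with $m\geq2$ and $c_1\geq\dots\geq c_m>0$,
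and again $c_3=0$ if $m=2$. We study the non-negative function
\[
q_\cc(r)=-\frac{f_\cc'(r)}r,\qquad r>0.
\]
By Archimedes' hat-box theorem, $q_\cc(|x|)/(2\pi)$ is the density at $x\in\R^3$
of a sum of independent vectors, uniform on centered spheres of radii
$c_1,\ldots,c_m$. This well-known interpretation (cf.~\cite{NT,TT1}) motivates the
two lemmata below, but is not needed in the proofs.

For $m=2$ we have
\begin{equation}\label{eq:q2}
q_\cc(r)=\begin{cases}\dfrac1{4c_1c_2r}&\text{if } c_1-c_2<r<c_1+c_2,\\[6pt]
0&\text{otherwise},\end{cases}
\end{equation}
which we also take as the definition at the jumps. For $m\geq3$, the function
$q_\cc$ is continuous.

\begin{lemma}\label{lem:reflect}
If $0<r<r'$ and $r+r'\geq2c_1$, then $q_\cc(r)\geq q_\cc(r')$, with equality only if
both sides vanish.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=2$ there is nothing to prove if $q_\cc(r')=0$.
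Otherwise $r'<c_1+c_2$, so $r>c_1-c_2$, and \eqref{eq:q2} gives
$q_\cc(r)>q_\cc(r')$.

Let $m\geq3$, and remove the \emph{largest} coordinate: put
$\cc'=(c_2,\ldots,c_m)$. Since $f'_\cc(r)$ is the mean of the odd function
$f'_{\cc'}$ over $[r-c_1,r+c_1]$, we have
\[
q_\cc(r)=\int_0^\infty q_{\cc'}(x)\,p_r(x)\dd x,
\]
where $p_r(x)=x/(2c_1r)$ on $I_r=(|r-c_1|,r+c_1)$ and $p_r=0$ elsewhere. Note that
$\int p_r=1$.

The hypotheses give $r'-c_1\geq|r-c_1|$. Thus $\delta=p_r-p_{r'}$ is positive on
$I=I_r$, negative on $J=I_{r'}\setminus I_r\subset[r+c_1,\infty)$, and zero
elsewhere. With $M=\int_I\delta=\int_J|\delta|>0$ we obtain
\[
q_\cc(r)-q_\cc(r')=\frac1M\int_I\int_J
\big(q_{\cc'}(x)-q_{\cc'}(y)\big)\,\delta(x)\,|\delta(y)|\dd y\dd x .
\]
For $x\in I$ and $y\in J$ we have $x<y$ and
\[
x+y\geq|r-c_1|+r+c_1\geq2c_1\geq2c_2 .
\]
So the integrand is non-negative by the induction hypothesis. If the integral is
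zero, then by the same hypothesis $q_{\cc'}=0$ almost everywhere on $I\cup J$, and
hence $q_\cc(r)=q_\cc(r')=0$.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $c_1\leq c_2+c_3$, then $q_\cc$ is non-increasing on $(0,\infty)$, and it is not
constant on $(0,u)$ for any $u>c_1-c_2+c_3$.
\end{lemma}

\begin{proof}
For $m=2$ we have $c_1=c_2$, and the claim follows from \eqref{eq:q2}. Let
$m\geq3$, fix $u>c_1-c_2+c_3$, and consider the even function $\chi=f_\cc''$, taken
to be right-continuous on $[0,\infty)$. We prove the following by induction on $m$.
\begin{enumerate}
\item[(a)] There is $r_0\geq0$ such that $\chi$ is non-decreasing on $[0,r_0]$ and
non-increasing on $[r_0,\infty)$.
\item[(b)] $\chi\leq0$ on $[0,c_m)$.
\item[(c)] $\chi$ is not almost everywhere constant on $(0,u)$.
\end{enumerate}
As $\chi$ has compact support, (a) implies that $\chi\geq0$ on $[r_0,\infty)$.
Therefore (a) has two consequences, valid for $0\leq x<y$:
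\begin{align}
\chi(x)\leq0\quad&\Longrightarrow\quad\chi(y)\geq\chi(x),\label{eq:uni1}\\
\chi(y)<0\quad&\Longrightarrow\quad\chi\text{ is non-decreasing on }[0,y].
\label{eq:uni2}
\end{align}

For $m=3$, the points
\[
0\leq c_2+c_3-c_1\leq c_1-c_2+c_3\leq c_1+c_2-c_3<c_1+c_2+c_3
\]
divide $[0,\infty)$ into five intervals, some possibly empty. On these,
$8c_1c_2c_3\,\chi$ takes the values $-2,-1,0,1,0$, in this order. This gives
(a) and (b), and also (c), because $\chi$ jumps at $c_1-c_2+c_3\geq c_3>0$.

Assume (a)--(c) for $\cc$, and append a new \emph{smallest} coordinate
$0<s\leq c_m$. The function $\widetilde\chi=f''_{(\cc,s)}$ is Lipschitz, and
\begin{equation}\label{eq:step}
2s\,\widetilde\chi(r)=f_\cc'(r+s)-f_\cc'(r-s),\qquad
2s\,\widetilde\chi\,'(r)=\chi(r+s)-\chi(r-s)=:D(r),
\end{equation}
the second identity holding almost everywhere. For $0\leq r<s$ we have
$f_\cc'(r+s)\leq0\leq f_\cc'(r-s)$, which proves (b) for $\widetilde\chi$.

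For $0<r<s$ we have $\chi(r-s)=\chi(s-r)\leq0$ by (b), so $D(r)\geq0$ by
\eqref{eq:uni1}. Within $[s,\infty)$, property (a) shows that $D$ is non-negative
for $r\leq r_0-s$, non-increasing for $r_0-s\leq r\leq r_0+s$, and non-positive for
$r\geq r_0+s$. Thus on $(0,\infty)$ the function $D$ is first non-negative and then
non-positive. This proves (a) for $\widetilde\chi$.

Suppose that $\widetilde\chi$ is constant on $(0,u)$, and hence on $(-u,u)$. By
\eqref{eq:step}, $\chi$ is then $2s$-periodic almost everywhere on $(-u-s,u+s)$.
Since $\int_0^\infty\chi=0$, property (c) shows that $\chi$ is negative at some
positive point, so by \eqref{eq:uni2} it is negative near $0$. As $u>c_3\geq s$,
there is $x\in(0,u-s)$ with $\chi(x+2s)=\chi(x)<0$. By \eqref{eq:uni2}, $\chi$ is
constant on the full period $[x,x+2s]$. Hence it is almost everywhere constant on
$(0,u)$, contrary to (c). The induction is complete.

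Finally, $q_\cc(r)=-\frac1r\int_0^r\chi$, so almost everywhere
\[
-r\,q_\cc'(r)=\chi(r)+q_\cc(r)=\chi(r)-\frac1r\int_0^r\chi .
\]
If $\chi(r)\geq0$, this is non-negative because $q_\cc\geq0$. If $\chi(r)<0$, it is
non-negative by \eqref{eq:uni2}. Thus the locally Lipschitz function $q_\cc$ is
non-increasing. If it were constant on $(0,u)$, then so would be $\chi$, which (c)
excludes.
\end{proof}

\section{Balancing two coordinates increases the volume}\label{sec:balance}

We first express $T(f_\cc;a,b)$ as an integral of differences of values of $q_\cc$.
Fix $a\geq b>0$, let $u,w$ be as in Section~\ref{sec:prelim}, and put
\[
\rho=\frac{u^2+w^2}{2u},\qquad
\kappa(r)=\begin{cases}
\dfrac{(u-w)^3}{2uw}\cdot\dfrac r{u-r}&\text{if } 0<r<w,\\[9pt]
\rho-r&\text{if } w\leq r<u.
\end{cases}
\]
The first case is absent if $a=b$. We have $w<\rho<u$ and $\rho\geq u/2$. The
function $\kappa$ is continuous, positive on $(0,\rho)$ and negative on $(\rho,u)$,
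and $\kappa(r)+r$ is non-decreasing.

Let $g_r$ be the indicator function of $[-r,r]$, where $r>0$. For $f=g_r$ we have
$h(x)=\min(1,r/x)$. Hence $T(g_r;a,b)=0$ for $r\geq u$, while
\[
T(g_r;a,b)=\begin{cases}
\dfrac r{2u}+\dfrac r{2w}-\dfrac{2r}{u+w}&\text{if } r<w,\\[10pt]
\dfrac{r+u}{2u}-1+\dfrac{(u-r)^2}{u^2-w^2}&\text{if } w\leq r<u.
\end{cases}
\]
In both cases this reads
\begin{equation}\label{eq:indicator}
4ab\,T(g_r;a,b)=(u-r)\,\kappa(r),\qquad 0<r<u.
\end{equation}

\begin{lemma}\label{lem:pairs}
There exist $\ell_0>0$ and continuous monotone bijections
$r_-\colon(0,\ell_0)\to(0,\rho)$ and $r_+\colon(0,\ell_0)\to(\rho,u)$, the first
increasing and the second decreasing, such that $r_-+r_+\geq u$ and
\begin{equation}\label{eq:pairs}
4ab\,T(f_\cc;a,b)=\int_0^{\ell_0}
\Big(q_\cc\big(r_-(\ell)\big)-q_\cc\big(r_+(\ell)\big)\Big)\dd\ell
\end{equation}
for every $\cc$ as in Section~\ref{sec:density}.
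\end{lemma}

\begin{proof}
Let $L(r)=\int_0^rx(u-x)\kappa(x)\dd x$. Since
$f_\cc=\int_0^\infty g_r\cdot r\,q_\cc(r)\dd r$, formula \eqref{eq:indicator} yields
\begin{equation}\label{eq:kernel}
4ab\,T(f_\cc;a,b)=\int_0^uL'(r)\,q_\cc(r)\dd r .
\end{equation}
Likewise, $L(u)=4ab\,T(f;a,b)$ for $f(x)=\int_0^ug_r(x)\,r\dd r=\frac12(u^2-x^2)_+$.
For this $f$, the function $h(\sqrt y)$ is affine on $[0,u^2]$, so the trapezoidal
rule is exact and $L(u)=0$.

Thus $L$ increases strictly from $0$ to $\ell_0:=L(\rho)$ on $[0,\rho]$, and
decreases strictly back to $0$ on $[\rho,u]$. Let $r_-$ and $r_+$ be the inverses of
these two branches. The substitution $\ell=L(r)$ turns \eqref{eq:kernel} into
\eqref{eq:pairs}.

It remains to prove that $r_-+r_+\geq u$. The function $N(r)=L(r)-L(u-r)$ vanishes
at $0$ and at $u/2$, and
\[
N'(r)=r(u-r)\big(\kappa(r)+\kappa(u-r)\big).
\]
For $r\leq u-w$, the last factor equals $\kappa(r)+r+\rho-u$, which is
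non-decreasing. For $u-w\leq r\leq u/2$ it is positive, because then
$r\leq u-r\leq w$. So on $(0,u/2)$ the derivative $N'$ is first non-positive and then
non-negative, and consequently $N\leq0$ there.

If $r_-(\ell)\leq u/2$, this gives $L(u-r_-(\ell))\geq\ell$, that is,
$u-r_-(\ell)\in[r_-(\ell),r_+(\ell)]$. If $r_-(\ell)>u/2$, the required inequality
is trivial.
\end{proof}

In view of Lemma~\ref{lem:rotation}, Theorem~\ref{thm:balance} is contained in the
next statement. We include the case $a=b$ for use in Section~\ref{sec:local}.

\begin{proposition}\label{prop:T}
Let $a\geq b>0$, and let $\cc$ be as in Theorem~\ref{thm:balance}. If \textup{(A)} or
\textup{(B)} holds, then $T(f_\cc;a,b)>0$.
\end{proposition}

\begin{proof}
Under (A) we have $r_-+r_+\geq u\geq2c_1$, so the integrand in \eqref{eq:pairs} is
non-negative by Lemma~\ref{lem:reflect}. Suppose that the integral is zero. By the
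equality case of that lemma, the piecewise continuous function $q_\cc$ vanishes on a
dense subset of $(0,u)$, hence almost everywhere there. Applying the lemma once
more, we see that it vanishes on $[u,\infty)$ too. This is impossible, since
$f_\cc$ is not constant.

Under (B), Lemma~\ref{lem:monotone} shows that $q_\cc$ is non-increasing and not
constant on $(0,u)$. So the integrand in \eqref{eq:pairs} is non-negative. It is
positive for small $\ell$, because $r_-(\ell)\to0$ and $r_+(\ell)\to u$ as
$\ell\to0$.
\end{proof}

\section{Classification of critical sections}\label{sec:class}

For $m\geq1$ and $a>0$, let
\[
\zz_m(a)=(a,a,\one m),\qquad
\mu_m(a)=\E\big(\,|S_m|\ \big|\ |S_m|<2a\,\big),\qquad
\Phi_m(a)=\mu_m(a)-\frac{ma}{a^2+m}.
\]
Since $f_{(a,a)}(x)=(2a-|x|)_+/(4a^2)$, formula \eqref{eq:polya} gives
\[
\sigma(\zz_m(a))=\frac{\sqrt{2a^2+m}}{2a^2}\;\E\big(2a-|S_m|\big)_+ .
\]
The expectation equals $(2a-\mu_m(a))\,\Pro(|S_m|<2a)$, and its derivative in $a$ is
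$2\,\Pro(|S_m|<2a)$. Therefore
\begin{equation}\label{eq:curve}
\begin{split}
\frac{\mathrm d}{\mathrm da}\log\sigma(\zz_m(a))
&=\frac{2a}{2a^2+m}-\frac2a+\frac2{2a-\mu_m(a)}\\
&=\frac{2(a^2+m)}{a(2a^2+m)(2a-\mu_m(a))}\cdot\Phi_m(a),
\end{split}
\end{equation}
where the factor in front of $\Phi_m(a)$ is positive.

At $\zz_m(a)$, symmetry gives $\partial_1\sigma=\partial_2\sigma$ and
$\partial_3\sigma=\dots=\partial_{m+2}\sigma$, and homogeneity gives
$2a\,\partial_1\sigma+m\,\partial_3\sigma=0$. By \eqref{eq:curve},
$\partial_1\sigma$ has the sign of $\Phi_m(a)$, and $\partial_3\sigma$ has the
opposite sign. Hence
\begin{align}
\zz_m(a)\text{ is critical}\quad&\Longleftrightarrow\quad\Phi_m(a)=0,
\label{eq:crit}\\
(a\,\partial_3-\partial_1)\,\sigma(\zz_m(a))>0\quad&\Longleftrightarrow\quad
\Phi_m(a)<0.\label{eq:sign}
\end{align}
We also record that
\begin{equation}\label{eq:Phi1}
\Phi_1(a)=\frac12-\frac a{a^2+1}=\frac{(a-1)^2}{2(a^2+1)}
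\qquad\text{for } a\geq\frac12 .
\end{equation}

The following three lemmata together show that $\Phi_m<0$ on $(1,\sqrt{2m})$ for
every $m\geq2$. We prove them after deducing the main theorem.

\begin{lemma}\label{lem:1}
If $m\geq2$ and $\sqrt{m/2}<a<\sqrt{2m}$, then $\Phi_m(a)<0$.
\end{lemma}

\begin{lemma}\label{lem:2}
If $m\geq3$ and $1<a\leq2$, then $\Phi_m(a)<0$.
\end{lemma}

\begin{lemma}\label{lem:3}
If $2\leq a\leq\sqrt{m/2}$, then $\Phi_m(a)<0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\geq2$. The function $\mu_m$ is non-decreasing, and it is $C^1$ because $S_m$
has a continuous density. The derivative of $ma/(a^2+m)$ is negative for
$a>\sqrt m$. So $\Phi_m'>0$ on $(\sqrt m,\infty)$. Moreover,
$\Phi_m(a)\to\E|S_m|>0$ as $a\to\infty$. Since $\Phi_m<0$ on $(1,\sqrt{2m})$, there
is exactly one zero $a_m$ in $(1,\infty)$, and
\begin{equation}\label{eq:simple}
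a_m\geq\sqrt{2m},\qquad\Phi_m'(a_m)>0 .
\end{equation}
The vector $\zz_m(a_m)$ is critical by \eqref{eq:crit}. Diagonal directions are
critical too: for $k\neq2$, the gradient of $\sigma$ at $\dg_{n,k}$ is parallel to
$\dg_{n,k}$ by symmetry, and orthogonal to it by homogeneity.

Conversely, let $\vv$ be critical. We may assume that its non-zero coordinates are
$v_1\geq\dots\geq v_k>0$, and discard the others. If $k\leq2$, then $\vv$ is
diagonal by \eqref{eq:dominant}.

Let $k=3$, and write $\vv=(a,b,c)$. If $a>b$, then $c\leq b<u/2\leq\rho$. As
$f_{(c)}=g_c/(2c)$, formula \eqref{eq:indicator} gives $T(f_{(c)};a,b)>0$, so $\vv$
is not critical by Lemma~\ref{lem:rotation}. Thus $a=b$, and then $a=c$ by
\eqref{eq:crit} and \eqref{eq:Phi1}.

Let $k\geq4$. The pair $(a,b)=(v_1,v_2)$, with $\cc=(v_3,\ldots,v_k)$, satisfies
(A). Hence $v_1=v_2$ by Theorem~\ref{thm:balance}. Now take $(a,b)=(v_3,v_k)$, and
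let $\cc$ consist of the other $k-2$ coordinates. Then $c_1=c_2$ and
$a+b>v_3\geq c_3$, so (B) holds. Hence $v_3=v_k$. Thus $\vv$ is parallel to
$\zz_{k-2}(a)$ for some $a\geq1$, and \eqref{eq:crit} shows that $a=1$ or
$a=a_{k-2}$.
\end{proof}

For $m\leq8$ we have $2a_m\geq2\sqrt{2m}\geq m$. The conditioning in \eqref{eq:am}
is then vacuous, and $a_m$ solves a quadratic equation. From $\E|S_2|=\frac23$,
$\E|S_3|=\frac{13}{16}$ and $\E|S_4|=\frac{14}{15}$ we get
\[
a_2=2,\qquad a_3=\frac{24+\sqrt{69}}{13},\qquad a_4=\frac{15+\sqrt{29}}7 .
\]
The largest coordinates of the corresponding unit vectors are $0.6324\ldots$,
$0.6342\ldots$ and $0.6360\ldots$, in agreement with the numerical values
in~\cite[Section~5]{AG}.

\begin{proof}[Proof of Lemma~\ref{lem:1}]
By a theorem of Lata{\l}a and Oleszkiewicz~\cite{LO} (see
also~\cite[Lemma~5]{TT2}), the function
$(t_1,\ldots,t_m)\mapsto\E\big|\sum_i\sqrt{t_i}\,X_i\big|$ is Schur-convex on the
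simplex $\{t_i\geq0,\ \sum_it_i=1\}$. Comparing $(\frac1m,\ldots,\frac1m)$ with
$(\frac12,\frac12,0,\ldots,0)$, we find
\[
\mu_m(a)\leq\E|S_m|\leq\sqrt{m/2}\;\E|S_2|=\frac{\sqrt{2m}}3 .
\]
The inequality $\frac{\sqrt{2m}}3<\frac{ma}{a^2+m}$ is equivalent to
$\big(a-\sqrt{m/2}\big)\big(a-\sqrt{2m}\big)<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:2}]
The pair $(a,1)$ and the vector $\cc=(a,\one{m-1})$ satisfy (B). Apply
Theorem~\ref{thm:balance} and \eqref{eq:sign}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:3}]
Note that $m\geq2a^2\geq8$. Let $\eta(t)=\sinc t-\cos t=-t\sinc't$. Then
$|\eta|\leq2$, and $|\eta(t)|\leq t^2/3$ because $t\eta(t)=\int_0^ty\sin y\dd y$.
We will also use the expansion
\begin{equation}\label{eq:cot}
\frac{\eta(t)}{\sinc t}=1-t\cot t=\frac{t^2}3+\frac{t^4}{45}+\cdots,
\qquad|t|<\pi,
\end{equation}
in which the coefficient of $t^{2j}$ is $2\zeta(2j)/\pi^{2j}>0$.

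Differentiate \eqref{eq:polya} and substitute $x=at$. Writing $t=x/a$ for the rest
of the proof, we obtain
\[
\pi a^2\,(a\,\partial_3-\partial_1)P(\zz_m(a))=\int_0^\infty B(x)W(x)\dd x,
\]
where
\[
B(x)=\sinc x\cdot\eta(x)\cdot\sinc t-\sin^2x\cdot\frac{\eta(t)}{t^2},
\qquad W(x)=\sinc^{m-1}t .
\]
By \eqref{eq:rotation} and \eqref{eq:sign}, we have to show that this integral is
positive.

Set $\beta=\frac7{24}$. We have $(m-1)/a^2\geq2-1/a^2\geq\frac74$. Hence, by
\eqref{eq:cot}, for $0<x<a\pi$,
\[
(\log W)'(x)=-\frac{m-1}x\,(1-t\cot t)\leq-\frac{(m-1)x}{3a^2}\leq-2\beta x .
\]
Consequently,
\begin{equation}\label{eq:weight}
\frac{W(x)}{W(\pi)}\geq e^{\beta(\pi^2-x^2)}\ \text{ on }(0,\pi),\qquad
0<\frac{W(x)}{W(\pi)}\leq e^{\beta(\pi^2-x^2)}\ \text{ on }(\pi,a\pi).
\end{equation}
We split the integral at $\pi$ and $a\pi$.

\smallskip
\emph{The range $0<x<\pi$.} Here $t<\pi/2$, so $\sinc t\geq2/\pi$. By
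\eqref{eq:cot},
\begin{align*}
B(x)&=\sinc^2x\cdot\sinc t\cdot\big((1-x\cot x)-a^2(1-t\cot t)\big)\\
&\geq\sinc^2x\cdot\frac2\pi\cdot\frac{x^4}{45}\Big(1-\frac1{a^2}\Big)
\geq\frac{x^2\sin^2x}{30\pi}.
\end{align*}
Furthermore,
\[
\int_0^\pi x^2\sin^2x\dd x=\frac{\pi^3}6-\frac\pi4>4.38,\qquad
\int_0^\pi x^4\sin^2x\dd x=\frac{\pi^5}{10}-\frac{\pi^3}2+\frac{3\pi}4<17.5 .
\]
So the mean of $x^2$ with respect to the weight $x^2\sin^2x$ on $(0,\pi)$ is less
than $4$. Since $e^{\beta(\pi^2-4)}>e^{1.7}>5.4$, Jensen's inequality and
\eqref{eq:weight} give
\[
\frac1{W(\pi)}\int_0^\pi BW>\frac{4.38\cdot5.4}{30\pi}>\frac14 .
\]

\smallskip
\emph{The range $\pi<x<a\pi$.} Put $y=x-\pi$. We have $0<\sinc t<1$ and
\[
\sinc x\cdot\eta(x)=\sinc^2x-\frac{\sin2y}{2x}\geq-\frac y\pi .
\]
Therefore $B(x)\geq-\frac y\pi-\frac13\sin^2y$. Also,
$\beta(x^2-\pi^2)\geq2\pi\beta y\geq\lambda y$ with $\lambda=1.8$. By
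\eqref{eq:weight},
\[
\frac1{W(\pi)}\int_\pi^{a\pi}BW
\geq-\int_0^\infty\Big(\frac y\pi+\frac{\sin^2y}3\Big)e^{-\lambda y}\dd y
=-\frac1{\pi\lambda^2}-\frac2{3\lambda(\lambda^2+4)}>-\frac16 .
\]

\smallskip
\emph{The range $x>a\pi$.} Here $|B(x)|\leq\frac2{xt}+\frac2{t^2}\leq\frac3{t^2}$
and $|W(x)|\leq t^{1-m}$. As $W(\pi)\geq(2/\pi)^{m-1}$,
\[
\frac1{W(\pi)}\int_{a\pi}^\infty|BW|
\leq\Big(\frac\pi2\Big)^{m-1}\cdot3a\int_\pi^\infty\frac{\mathrm dt}{t^{m+1}}
=\frac{3a}{\pi m\,2^{m-1}}<\frac1{128}.
\]

Since $\frac14-\frac16-\frac1{128}>0$, the lemma follows.
\end{proof}

\section{Locally extremal sections are diagonal}\label{sec:local}

The quantity $T$ also governs the second derivatives of $\sigma$.

\begin{lemma}\label{lem:hessian}
Let $n\geq4$, and let $\vv=(b,b,\cc)\in\R^n$ be a critical vector with positive
coordinates such that $T(f_\cc;b,b)>0$. Then $\ee_1-\ee_2$ is an eigenvector of the
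Hessian of $\sigma|_{S^{n-1}}$ at $\vv/|\vv|$, and its eigenvalue is negative.
\end{lemma}

\begin{proof}
The Hessian commutes with the transposition of the first two coordinates, whose
$(-1)$-eigenspace is spanned by $\ee_1-\ee_2$. So this vector is an eigenvector.

The curve $\gamma(\theta)=(\sqrt2\,b\cos\theta,\sqrt2\,b\sin\theta,\cc)$ lies on the
sphere of radius $|\vv|$. At $\theta=\pi/4$ it passes through $\vv$, with velocity
parallel to $\ee_1-\ee_2$. For $0<\theta\leq\pi/4$, Lemma~\ref{lem:rotation} gives
\[
(\sigma\circ\gamma)'(\theta)
=4|\vv|\cot(2\theta)\cdot T\big(f_\cc;\sqrt2\,b\cos\theta,\sqrt2\,b\sin\theta\big).
\]
By continuity of $T$, we get
$(\sigma\circ\gamma)''(\pi/4)=-8|\vv|\,T(f_\cc;b,b)<0$. As $\vv$ is critical, this
number has the same sign as the eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We go through the critical directions listed in Theorem~\ref{thm:main}. Note that a
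direction which is not a local maximum (or minimum) does not become one when zeros
are appended.

Consider first $\zz_m(a_m)\in\R^{m+2}$, where $m\geq2$. The pair $(a_m,a_m)$ with
$\cc=\one m$ satisfies (A), and the pair $(1,1)$ with $\cc=(a_m,a_m,\one{m-2})$
satisfies (B). By Proposition~\ref{prop:T} and Lemma~\ref{lem:hessian}, the vectors
$\ee_1-\ee_2$ and $\ee_i-\ee_j$, $3\leq i<j\leq m+2$, are eigenvectors of the Hessian
with negative eigenvalues. They span an $m$-dimensional subspace of the
$(m+1)$-dimensional tangent space. On the other hand, by \eqref{eq:curve} and
\eqref{eq:simple}, the second derivative of $a\mapsto\sigma(\zz_m(a))$ at $a_m$ is
positive. So the remaining eigenvalue is positive. This proves (iii), and shows that
no non-diagonal direction is locally extremal in any dimension.

We turn to the diagonal directions. By \eqref{eq:dominant}, $\dg_{n,1}$ is a strict
local minimum. The direction $\dg_{n,2}$ is a global maximum by Ball's
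theorem~\cite{Ball}, and it is not a local minimum by \eqref{eq:dominant}. By
\eqref{eq:curve} and \eqref{eq:Phi1}, the function $\sigma(a,a,1)$ is strictly
increasing near $a=1$, so $\dg_{n,3}$ is not locally extremal.

Let $k\geq4$. The pair $(1,1)$ with $\cc=\one{k-2}$ satisfies (A). Hence, by
Proposition~\ref{prop:T} and Lemma~\ref{lem:hessian}, the Hessian at $\dg_{k,k}$ is
negative definite. Thus $\dg_{k,k}$ is a strict local maximum on $S^{k-1}$, and
$\dg_{n,k}$ is not a local minimum for any $n\geq k$.

Finally, let $4\leq k<n$. For $0<\theta<\pi/4$, the pair $(\cos\theta,\sin\theta)$
with $\cc=\one{k-1}$ satisfies (B), since $\cos\theta+\sin\theta>1$. By
Theorem~\ref{thm:balance}, $\sigma(\cos\theta,\sin\theta,\one{k-1})$ is strictly
increasing on $[0,\pi/4]$. Therefore $\dg_{n,k}$ is not a local maximum.
\end{proof}

\end{document}
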